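\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\el}{el}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Separation times and the cut-tree of large Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin and Miermont proved that a large critical Galton--Watson tree with finite variance and the tree recording its destruction by random edge deletions converge jointly, after rescaling, to a pair of Brownian continuum random trees. We derive this theorem from Aldous' invariance principle by elementary arguments, with no fragmentation theory and no prior estimate on the profile of the tree. Distances in the cut-tree are essentially $L^1$ distances between separation times. They pass to the limit once these times are uniformly integrable, which follows from a short count of paths. The law of the limit is then read off from vertex deletion in a Cayley tree.
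\end{abstract}

\section{Introduction and main results}

\subsection{Motivations}

The study of random cuts in trees began with Meir and Moon~\cite{MM}, who asked how many are needed to isolate the root. For a critical Galton--Watson tree with variance $\sigma^2$ conditioned to have $n$ vertices, Janson~\cite{J} showed that this number, divided by $\sigma\sqrt n$, has a Rayleigh limit. The same law governs the height of a random point in the Brownian continuum random tree (CRT). The coincidence is explained by the \emph{cut-tree}, which records the genealogy of all the pieces. Bertoin~\cite{B} proved that the rescaled cut-tree of a Cayley tree converges to the CRT. Bertoin and Miermont~\cite{BM} extended this to every critical offspring law with finite variance, jointly with the convergence of the tree itself.

The proof in~\cite{BM} has two difficult parts. One is the identification of the limit. It uses the description by Aldous and Pitman~\cite{AP} of the fragmentation of the CRT, a second fragmentation of the CRT at heights, and the theory of time changes of self-similar fragmentations. The other is a uniform bound on the size of a typical piece. It uses Janson's estimate on the expected profile, the size-biased tree and an invariance under re-planting. Dieuleveut~\cite{D} followed the same plan for stable trees. He and Winkel~\cite{HW} treated vertex cuts in trees conditioned on their number of leaves, and Broutin and Wang~\cite{BW} treated $\mathbf p$-trees by means of exact identities.

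Our purpose is to prove the theorem of~\cite{BM} without these tools. Write $t(x,u)$ for the time at which $x$ and $u$ are separated. The starting point is that the distance between $x$ and $y$ in the continuum cut-tree is
\[
\int |t(x,u)-t(y,u)|\,\mu(\dd u).
\]
This formula constructs the cut-tree as a measure on $L^1(\mu)$, and it reduces the convergence to the law of large numbers and a tail bound for $t$. The tail bound comes from counting trees with given degrees. The argument applies equally when vertices are deleted instead of edges. We may therefore identify the limit from vertex deletion in a Cayley tree, which a short induction solves exactly. Apart from textbook probability and general facts about the Gromov--Prokhorov topology, the only result that we quote is Aldous' convergence of conditioned Galton--Watson trees to the CRT.

Several ingredients are due to others, although we prove them here. Describing cuts through minima of independent clocks goes back to~\cite{J}, and the one-point formula $\int t(x,u)\,\mu(\dd u)$ for the height is in Abraham and Delmas~\cite{AD}. Lemma~\ref{L1} is a variant of the martingale estimate of~\cite{BM}, and Lemma~\ref{L2} is the reduced-tree argument of~\cite{AP,BM}. Lemma~\ref{L4} is due to Broutin and Wang~\cite{BW}, following a one-branch version by Addario-Berry, Broutin and Holmgren~\cite{ABH}. Both papers also carry their identities over to the continuum. The bound of Lemma~\ref{L5} is due to Devroye and Janson~\cite{DJ}, who gave two considerably longer proofs. Ours adapts Pitman's way of counting trees one edge at a time~\cite{P}; see~\cite{De} for related counts. We have not seen elsewhere this proof of Lemma~\ref{L5}, or this use of the two-point $L^1$ formula.

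The rest of this section defines the cut-trees and states the results. Section~\ref{S2} contains three preliminary lemmas, and Section~\ref{S3} proves the theorem. The tail bound is established in Section~\ref{S4}.

\subsection{Cut-trees of finite trees}

Let $G$ be a connected graph on $[n]=\{1,\dots,n\}$, and delete its vertices in uniform random order. The connected components that appear along the way are called \emph{blocks}. Each deletion destroys exactly one block, and we name that block after the deleted vertex. The genealogy of the blocks is then a rooted tree on $[n]$, the \emph{elimination tree} $\el(G)$. Its root is the first vertex deleted, and the subtrees above the root are the elimination trees of the remaining components.

Let $A(x)$ be the set of ancestors of $x$ in $\el(G)$, including $x$. Thus $u\in A(x)$ if and only if $u$ and $x$ lie in the same block just before $u$ is deleted. Put $A(0)=\varnothing$ and
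\[
e(x,y)=|A(x)\mathbin{\triangle}A(y)|,\qquad x,y\in\{0\}\cup[n].
\]
This is the graph distance in $\el(G)$, with an extra vertex $0$ attached to the root.

Now let $T$ be a rooted tree on $[n]$. As in~\cite{BM}, plant it by adding an edge below the root, and identify each vertex with the edge just below it. Two edges touch when the corresponding vertices are parent and child or are siblings. Deleting the edges of the planted tree therefore amounts to deleting the vertices of
\[
T^+=T\text{ with an edge added between any two siblings}.
\]
The cut-tree $\cut(T)$ of~\cite{BM} is obtained from $\el(T^+)$ by attaching a leaf $x$ to the block named $x$, for each $x\in[n]$. It carries the uniform measure on these leaves and is pointed at the initial block, which is denoted by $0$. Its graph distance $\delta_T$ satisfies
\begin{equation}\label{two}
\delta_T(0,x)=e(0,x),\qquad \delta_T(x,y)=e(x,y)+2\quad(x\ne y\text{ in }[n]).
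\end{equation}

We shall use both $G=T^+$ and $G=T$. In either case, $x,y\in[n]$ lie in the same block exactly as long as no vertex of a certain nonempty set $\pi(x,y)$ has been deleted. For $G=T$, this set is the path from $x$ to $y$, endpoints included. For $G=T^+$, it is that path without the last common ancestor of $x$ and $y$, unless this ancestor is $x$ or $y$, in which case it is the whole path.

\subsection{Cut-tree of a Brownian CRT}\label{S13}

A pointed metric measure space is a complete separable metric space with a Borel probability measure and a distinguished point, which we always denote by $0$. Its \emph{distance matrix} is the array of distances between the points $\xi(i)$, $i\ge0$, where $\xi(0)=0$ and $\xi(1),\xi(2),\dots$ are independent samples from the measure. Two spaces are identified when their distance matrices have the same law; by Gromov's reconstruction theorem this is the usual isometry-equivalence. A \emph{polynomial} is a function on the resulting set $\M$ given by the expectation of a bounded continuous function of finitely many entries of the matrix. The polynomials generate the Gromov--Prokhorov topology, for which $\M$ is Polish. See~\cite{G,GPW} and~\cite[Section~1.4]{BM}.

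Let $\bT$ be the Brownian CRT, coded by twice the normalized Brownian excursion and pointed at its root. Write $d$ for its distance, $\mu$ for its mass measure and $\lambda$ for its length measure. Given $\bT$, let $(s_i,x_i)$ be the atoms of a Poisson measure with intensity $\dd s\otimes\dd\lambda$: the point $x_i$ is removed at time $s_i$. The \emph{separation time} of $x,y\in\bT$ is
\[
t(x,y)=\inf\{s_i: x_i\in[x,y]\},
\]
where $[x,y]$ is the segment joining them. Let $\mu_x(s)$ be the mass of the component of $x$ at time $s$. Bertoin and Miermont add a point $0$ to $\bT$ and set $\delta(0,0)=0$,
\[
\delta(0,x)=\int_0^\infty\mu_x(s)\,\dd s,\qquad
\delta(x,y)=\int_{t(x,y)}^\infty\bigl(\mu_x(s)+\mu_y(s)\bigr)\,\dd s .
\]
Then $\cut(\bT)$ is the element of $\M$ whose distance matrix, given $\bT$ and the atoms, is distributed as $(\delta(\xi(i),\xi(j)))_{i,j\ge0}$. Here $\xi(0)=0$ and the other $\xi(i)$ are independent samples from $\mu$.

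Such a space can be exhibited directly; a different general construction is given in~\cite{ADG}. Adopt the convention $t(0,\cdot)=0$ for the added point, and let $B_x(s)=\{u:t(x,u)>s\}$. For $x\in\bT$, the component of $x$ at time $s$ lies between $B_x(s)$ and $\{u:t(x,u)\ge s\}$, so $\mu_x(s)=\mu(B_x(s))$ for almost every $s$. The sets $B_x(s)$ and $B_y(s)$ are equal for $s<t(x,y)$ and disjoint for $s>t(x,y)$, while $B_0(s)$ is empty. By Fubini's theorem,
\begin{equation}\label{Lone}
\delta(x,y)=\int_0^\infty\mu\bigl(B_x(s)\mathbin{\triangle}B_y(s)\bigr)\,\dd s
=\int_{\bT}|t(x,u)-t(y,u)|\,\mu(\dd u).
\end{equation}
We shall see in Section~\ref{S23} that $\E[t(\xi(1),\xi(2))]<\infty$. Hence $x\mapsto t(x,\cdot)$ is defined $\mu$-almost everywhere as a map into the separable Banach space $L^1(\mu)$. It is Borel, because $t$ is jointly measurable. By~\eqref{Lone}, \emph{$\cut(\bT)$ is the space $L^1(\mu)$, pointed at the origin and equipped with the image of $\mu$ under this map.} It is a random variable in $\M$, since each polynomial evaluated at it is measurable, again by Fubini's theorem.

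\subsection{Main result}

Fix an offspring law $\nu$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $\T_n$ be a $\nu$-Galton--Watson tree conditioned to have $n$ vertices, where $n$ always ranges over the sizes that have positive probability. We label its vertices by $[n]$ uniformly at random, which affects none of the statements. It is pointed at its root and carries the graph distance $d_n$ and the uniform measure. For $X\in\M$, we write $aX$ for $X$ with distances multiplied by $a$.

\begin{theorem}[Bertoin and Miermont~\cite{BM}]\label{T1}
In $\M\times\M$, we have the convergence in distribution
\[
\Bigl(\frac{\sigma}{\sqrt n}\,\T_n,\ \frac1{\sigma\sqrt n}\cut(\T_n)\Bigr)
\Longrightarrow\bigl(\bT,\cut(\bT)\bigr)\qquad(n\to\infty),
\]
and $\cut(\bT)$ is distributed as $\bT$.
\end{theorem}

We shall deduce this from a statement about distance matrices that covers both kinds of deletion. From now on, either $G_n=\T_n^+$ for all $n$, or $G_n=\T_n$ for all $n$. Let $e_n$ be the distance $e$ associated with $G_n$. Let $\xi_n(0)=0$, and let $\xi_n(1),\xi_n(2),\dots$ be uniform on $[n]$, independent of each other and of everything else. As an argument of $d_n$ or $d$, the symbol $0$ means the root.

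\begin{theorem}\label{T2}
For either choice of $G_n$, in the sense of finite-dimensional distributions,
\[
\Bigl(\frac{\sigma}{\sqrt n}\,d_n(\xi_n(i),\xi_n(j)),\ \frac{e_n(\xi_n(i),\xi_n(j))}{\sigma\sqrt n}\Bigr)_{i,j\ge0}
\Longrightarrow
\Bigl(d(\xi(i),\xi(j)),\ \delta(\xi(i),\xi(j))\Bigr)_{i,j\ge0}.
\]
\end{theorem}

Two remarks are in order. First, by~\eqref{two}, the case $G_n=\T_n^+$ contains Theorem~2 of~\cite{BM}. Second, the topology is the same as in~\cite{BM}; we do not address the question, raised there, of convergence in the Gromov--Hausdorff sense.

\section{Some preliminary results}\label{S2}

\subsection{A modified distance}

Put $r_n=\sigma/\sqrt n$. We realize the random order by deleting each vertex $u$ at an exponential time $\tau_u$ of rate $r_n$, these times being independent of each other and of the tree. The discrete separation times are
\[
t_n(x,u)=\min_{v\in\pi(x,u)}\tau_v\quad(x,u\in[n]),\qquad t_n(0,u)=0 .
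\]
By analogy with~\eqref{Lone}, set
\[
\delta_n'(x,y)=\frac1n\sum_{u\in[n]}|t_n(x,u)-t_n(y,u)|,\qquad x,y\in\{0\}\cup[n].
\]

\begin{lemma}\label{L1}
For all $x,y\in\{0\}\cup[n]$,
\[
\E\biggl[\Bigl(\frac{e_n(x,y)}{\sigma\sqrt n}-\delta_n'(x,y)\Bigr)^2\biggr]
=\frac{\E[\delta_n'(x,y)]}{\sigma\sqrt n}.
\]
\end{lemma}

\begin{proof}
Condition on $\T_n$. For $s>0$, let $W(s)$ be the set of vertices $u$ for which exactly one of $t_n(x,u)\ge s$ and $t_n(y,u)\ge s$ holds. These are the vertices that share a block with exactly one of $x,y$ just before time $s$. Thus $u\in A(x)\mathbin{\triangle}A(y)$ if and only if $u\in W(\tau_u)$. The process
\[
N_s=\#\{u:\tau_u\le s,\ u\in W(\tau_u)\}
\]
therefore has terminal value $e_n(x,y)$.

The set $W(s)$ is predictable and consists of vertices not deleted before time $s$, each of which is deleted at rate $r_n$. So the bounded counting process $N$ has the continuous compensator $\Lambda_s=r_n\int_0^s|W(v)|\,\dd v$. The martingale $N-\Lambda$ has predictable quadratic variation $\Lambda$, whence $\E[(N_\infty-\Lambda_\infty)^2]=\E[\Lambda_\infty]$. Finally, $u$ belongs to $W$ during an interval of length $|t_n(x,u)-t_n(y,u)|$, so $\Lambda_\infty=\sigma\sqrt n\,\delta_n'(x,y)$.
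\end{proof}

\subsection{Joint convergence of the separation times}

We use Aldous' invariance principle~\cite[Theorem~23]{A} in its finite-dimensional form. Fix $k$, and consider the subtree of $\T_n$ spanned by the root and $\xi_n(1),\dots,\xi_n(k)$. Its \emph{nodes} are these vertices and its branch points, and its \emph{branches} are the paths between consecutive nodes. Then its shape and its branch lengths, multiplied by $r_n$, converge jointly in law to those of the subtree of $\bT$ spanned by the root and $\xi(1),\dots,\xi(k)$. The latter is a binary tree with $k$ labeled leaves and positive branch lengths.

\begin{lemma}\label{L2}
The two convergences
\[
\bigl(r_nd_n(\xi_n(i),\xi_n(j))\bigr)_{i,j\ge0}\Longrightarrow\bigl(d(\xi(i),\xi(j))\bigr)_{i,j\ge0},
\qquad
\bigl(t_n(\xi_n(i),\xi_n(j))\bigr)_{0\le i<j}\Longrightarrow\bigl(t(\xi(i),\xi(j))\bigr)_{0\le i<j}
\]
hold jointly, in the sense of finite-dimensional distributions.
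\end{lemma}

\begin{proof}
Fix $k$. By Skorokhod's representation, we may assume that the spanned subtrees eventually have the limiting shape, and that the length $L_n(b)$ of each branch $b$ satisfies $r_nL_n(b)\to L(b)>0$. Condition on these subtrees, and let $\theta_n(b)$ be the first deletion time of an interior vertex of $b$. These times are independent and exponential, with rates $r_n(L_n(b)-1)\to L(b)$. They therefore converge jointly in law to the times $\theta(b)$ of the first atoms on the branches in $\bT$. On the other hand, the first deletion time of one of the $2k$ nodes tends to infinity in probability.

For $1\le i<j\le k$, the set $\pi(\xi_n(i),\xi_n(j))$ consists of some nodes together with the interior vertices of the branches between $\xi_n(i)$ and $\xi_n(j)$. With probability tending to one, $t_n(\xi_n(i),\xi_n(j))$ is thus the minimum of $\theta_n(b)$ over these branches. In the same way, $t(\xi(i),\xi(j))$ is the minimum of the corresponding $\theta(b)$.
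\end{proof}

\subsection{A uniform bound}\label{S23}

The last ingredient is a tail estimate, whose proof is given in Section~\ref{S4}.

\begin{lemma}\label{L3}
There is a constant $C$, depending only on $\nu$, such that for all $n$ and all $s>0$,
\[
\PP\bigl(t_n(\xi_n(1),\xi_n(2))>s\bigr)\le C/s^2 .
\]
\end{lemma}

By Lemma~\ref{L2} and the portmanteau theorem, $t(\xi(1),\xi(2))$ obeys the same bound. Hence, if $Z$ denotes either of these separation times,
\begin{equation}\label{UI}
\E[(Z-K)^+]\le C/K\quad(K>0),\qquad\text{and so}\qquad \E[Z]\le1+C .
\end{equation}
In particular, we have the integrability used in Section~\ref{S13}.

\section{Proof of Theorem~\ref{T1}}\label{S3}

\subsection{Cayley trees are stable under elimination}

The law of the limit will come from the following exact identity.

\begin{lemma}[Broutin and Wang~\cite{BW}]\label{L4}
If $T$ is uniform among the trees on a finite set $V$, then $\el(T)$ is uniform among the rooted trees on $V$.
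\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. Let $\rho$ be the first vertex deleted, so that $(T,\rho)$ is a uniform rooted tree. A rooted tree on $V$ amounts to a root $\rho$, a partition of $V\setminus\{\rho\}$, and a rooted tree on each part. Given $\rho$ and the partition, the subtrees of $(T,\rho)$ on the parts are therefore independent uniform rooted trees. The deletion orders within the parts are uniform, and independent of each other and of these subtrees.

We obtain $\el(T)$ from $(T,\rho)$ by replacing each of these subtrees with its elimination tree. By induction, the replacements are again independent uniform rooted trees. Hence $\el(T)$ has the law of $(T,\rho)$.
\end{proof}

\subsection{Weak convergence and the law of the limit}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $k$ and let $0\le i,j\le k$. We estimate the average that defines $\delta'_n$ by means of $m$ further sample points. With $K=m^{1/4}$, put
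\[
\Delta_n^m(i,j)=\frac1m\sum_{\ell=k+1}^{k+m}
\min\Bigl(K,\ \bigl|t_n(\xi_n(i),\xi_n(\ell))-t_n(\xi_n(j),\xi_n(\ell))\bigr|\Bigr),
\]
and define $\Delta^m(i,j)$ in the same way from $t$ and $\xi$.

Given the tree, the deletion times and $\xi_n(1),\dots,\xi_n(k)$, the summands are i.i.d.\ with values in $[0,K]$. Their average thus has conditional standard deviation at most $K/\sqrt m$. Without the truncation, their conditional mean would be $\delta_n'(\xi_n(i),\xi_n(j))$. Since $(|a-b|-K)^+\le(a-K)^++(b-K)^+$ for $a,b\ge0$, the bound~\eqref{UI} gives
\[
\E\bigl|\Delta_n^m(i,j)-\delta_n'(\xi_n(i),\xi_n(j))\bigr|
\le\frac K{\sqrt m}+\frac{2C}K=\frac{1+2C}{m^{1/4}} .
\]
By~\eqref{Lone}, the same argument applies in the continuum, and
\begin{equation}\label{a1}
\E\bigl|\Delta^m(i,j)-\delta(\xi(i),\xi(j))\bigr|\le\frac{1+2C}{m^{1/4}} .
\end{equation}
Moreover, $\E[\delta'_n(\xi_n(i),\xi_n(j))]\le2(1+C)$ by~\eqref{UI}. Lemma~\ref{L1} then yields
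\begin{equation}\label{a2}
\E\Bigl|\Delta_n^m(i,j)-\frac{e_n(\xi_n(i),\xi_n(j))}{\sigma\sqrt n}\Bigr|
\le\frac{1+2C}{m^{1/4}}+\Bigl(\frac{2(1+C)}{\sigma\sqrt n}\Bigr)^{1/2}.
\end{equation}

For fixed $m$, the matrix $\Delta_n^m$ is a continuous function of finitely many separation times. By Lemma~\ref{L2}, it converges in law to $\Delta^m$, jointly with the rescaled distances in $\T_n$. Letting $n\to\infty$ and then $m\to\infty$, we conclude from~\eqref{a1}, \eqref{a2} and the usual approximation theorem~\cite[Theorem~3.2]{Bi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We recall a general theorem of Le Cam (see~\cite[Section~2]{L}): on a Polish space, a family of bounded continuous functions that is closed under products and generates the topology determines convergence in law. It applies to the polynomials on $\M$, and to the functions $(X,Y)\mapsto\Phi(X)\Psi(Y)$ on $\M\times\M$, where $\Phi$ and $\Psi$ are polynomials.

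Take $G_n=\T_n^+$. By~\eqref{two}, Theorem~\ref{T2} remains true with the distance of $\cut(\T_n)$ in place of $e_n$. Evaluate $\Phi$ on the sample points with indices $0,1,\dots,k$, and $\Psi$ on those with indices $0,k+1,\dots,2k$. The two samples are conditionally independent, so Theorem~\ref{T2} gives
\[
\E\Bigl[\Phi\Bigl(\frac{\sigma}{\sqrt n}\T_n\Bigr)\Psi\Bigl(\frac1{\sigma\sqrt n}\cut(\T_n)\Bigr)\Bigr]
\longrightarrow\E\bigl[\Phi(\bT)\Psi(\cut(\bT))\bigr].
\]
This proves the joint convergence.

The law of $\cut(\bT)$ does not depend on $\nu$. To identify it, we may thus take $G_n=\T_n$ and let $\nu$ be the Poisson law with mean $1$. Then $\sigma=1$, and $\T_n$ is a uniform rooted tree on $[n]$. By Lemma~\ref{L4}, $\el(\T_n)$ has the same law as $\T_n$. The two matrices on the left in Theorem~\ref{T2} therefore have the same law, up to a shift by $n^{-1/2}$ of the distances to $0$. Their limits have the same law, so every polynomial has the same expectation at $\cut(\bT)$ as at $\bT$. Hence these two random spaces have the same distribution.
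\end{proof}

\section{Proof of Lemma~\ref{L3}}\label{S4}

Two vertices are slow to separate when they are close to each other. We therefore bound the probability that two random vertices are at a given distance.

\begin{lemma}[Devroye and Janson~\cite{DJ}]\label{L5}
There is a constant $C_1$, depending only on $\nu$, such that for all $n$ and all $k\ge0$,
\[
\PP\bigl(d_n(\xi_n(1),\xi_n(2))=k\bigr)\le C_1\,\frac{k+1}n .
\]
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n$ be nonnegative integers with sum $n-1$, and give the vertex $i$ an ordered list of $c_i$ \emph{slots}. To build a plane tree on $[n]$ in which each $i$ has $c_i$ children, one fills the $n-1$ slots with distinct vertices without creating a cycle. Once $k$ slots have been filled in this way, we have a forest of $n-k$ rooted trees. The next empty slot, in some fixed order, can receive the root of any of the $n-k-1$ trees that do not contain it. So there are exactly $(n-k-1)!$ ways to finish. In particular, there are $(n-1)!$ trees in all, whatever the $c_i$.

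The probability that $\T_n$ equals a given labeled plane tree is proportional to $\prod_i\nu(c_i)$. Hence its offspring numbers $c=(c_1,\dots,c_n)$ are i.i.d.\ with law $\nu$, conditioned to have sum $n-1$, and given $c$ the tree is uniform. Given $c$, any $k$ distinct slots thus contain prescribed vertices with probability at most
\begin{equation}\label{slots}
\frac{(n-k-1)!}{(n-1)!}=\frac1{(n-1)(n-2)\cdots(n-k)} .
\end{equation}

A vertex has at most one ancestor at distance $k$. So the probability that $\xi_n(1)$ and $\xi_n(2)$ are at distance $k$, with one an ancestor of the other, is at most $2/n$.

Now fix $x$ and $y$, and suppose that they are at distance $k$ and that neither is an ancestor of the other; this forces $2\le k\le n-1$. The successive edges of the path from $x$ to $y$ use distinct slots $q_1,\dots,q_k$. For some $a\in\{1,\dots,k-1\}$, the slots $q_a$ and $q_{a+1}$ both belong to the last common ancestor. The data $(a,q_1,\dots,q_k)$ prescribe the content of each of these slots. Indeed, $q_1$ contains $x$, and $q_i$ contains the owner of $q_{i-1}$ for $1<i\le a$. Symmetrically, $q_k$ contains $y$, and $q_i$ contains the owner of $q_{i+1}$ for $a<i<k$.

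There are $k-1$ choices for $a$, then $Q=\sum_ic_i(c_i-1)$ choices for $(q_a,q_{a+1})$, and then at most $(n-3)(n-4)\cdots(n-k)$ choices for the other $k-2$ slots. By~\eqref{slots} and a union bound, the event that we are considering has conditional probability at most
\[
\frac{(k-1)\,Q}{(n-1)(n-2)} .
\]

It remains to check that $\E[Q]=O(n)$. Let $S_n$ be a sum of $n$ independent variables with law $\nu$. Since $\sum_jj(j-1)\nu(j)=\sigma^2$,
\[
\E[Q]=n\sum_jj(j-1)\nu(j)\,\frac{\PP(S_{n-1}=n-1-j)}{\PP(S_n=n-1)}
\le n\sigma^2\,\frac{\max_j\PP(S_{n-1}=j)}{\PP(S_n=n-1)} .
\]
Let $p$ be the greatest common divisor of the support of $\nu$. As $\nu(0)>0$, this is the span of $\nu$, and $p$ divides $n-1$. By the local limit theorem~\cite[\S49]{GK}, the numerator and the denominator of the last fraction are both asymptotic to $p/(\sigma\sqrt{2\pi n})$. The fraction is therefore bounded.
\end{proof}

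We can now prove Lemma~\ref{L3}. Let $R=|\pi(\xi_n(1),\xi_n(2))|\ge1$. It equals $d_n(\xi_n(1),\xi_n(2))$ or exceeds it by one, so Lemma~\ref{L5} gives $\PP(R=k)\le3C_1k/n$ for $k\ge1$. Given $R$, the separation time is exponential with rate $r_nR$. Since $\sum_{k\ge1}k\exp(-ka)=(2\sinh(a/2))^{-2}\le a^{-2}$ for $a>0$,
\[
\PP\bigl(t_n(\xi_n(1),\xi_n(2))>s\bigr)
\le\frac{3C_1}n\sum_{k\ge1}k\exp(-kr_ns)
\le\frac{3C_1}{nr_n^2s^2}=\frac{3C_1}{\sigma^2s^2}.
\]
This is Lemma~\ref{L3}, with $C=3C_1/\sigma^2$. \qed

\end{document}
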